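\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Sharp area bounds on static manifolds with boundary]{Sharp area bounds for the zero set of the potential on static manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact static three-manifolds with boundary that have zero scalar curvature and boundary mean curvature $2$. We prove that every component of the zero set of the potential is either a disk of area at most $\pi$ or a sphere of area at most $16\pi/27$. Equality characterizes, respectively, the Euclidean unit ball and the region of the Schwarzschild space between its two photon spheres. This removes the connectedness hypothesis from a theorem of Cruz and Nunes and replaces their constant $2\pi$ by the optimal one. Examples show that the disks can have any area in $(0,\pi]$. In contrast, if the zero set is a single disk, then either the manifold is the ball or the area is less than $\pi/3$.
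\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M^n,g)$ is called \textit{static} when some function $V\not\equiv0$ satisfies
\begin{equation}\label{static}
\Hess V-(\Delta V)g-V\Ric=0 .
\end{equation}
Solutions of \eqref{static} obstruct deformations of the scalar curvature \cite{FM}. They are also the lapse functions of static vacuum spacetimes, whose horizons correspond to the zero set $\Sigma=V^{-1}(0)$. A classical result of Boucher, Gibbons and Horowitz \cite{BGH} and Shen \cite{Shen} says that, on a closed oriented static three-manifold with scalar curvature $6$, a connected $\Sigma$ has area at most $4\pi$, with equality only for the round sphere.

When $M$ has a boundary and its mean curvature $H_g$ is prescribed together with the scalar curvature $R_g$, one is led \cite{CV} to add to \eqref{static} the condition
\begin{equation}\label{robin}
(\partial_\nu V)\,g-V\,\Pi=0\quad\text{on }\partial M .
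\end{equation}
Here $\nu$ is the outward unit normal and $\Pi$ is the second fundamental form, positive for Euclidean balls. As in \cite{AdL}, a manifold with a nontrivial solution $V$ of \eqref{static}--\eqref{robin} is called a \textit{static manifold with boundary}, and $V$ is its \textit{potential}. All our manifolds are connected. Cruz and Nunes proved the following counterpart of the result above.

\begin{theorem}[Cruz--Nunes \cite{CN}]\label{CNthm}
Let $(M^3,g)$ be a compact oriented static manifold with boundary with $R_g=0$ and $H_g=2$, and assume that $\Sigma=V^{-1}(0)$ is connected.
\begin{itemize}
\item[(i)] If $\Sigma$ meets $\partial M$, it is a disk and $|\Sigma|\le\pi$. Equality holds exactly when $M$ is the Euclidean unit ball and $V$ is linear.
\item[(ii)] Otherwise $\Sigma$ is a sphere and $|\Sigma|<2\pi$.
\end{itemize}
\end{theorem}

Medvedev \cite{M1} extended the integral identity behind Theorem \ref{CNthm} to zero sets with several closed components. His identity controls a sum over the components, weighted by $|\nabla V|$. He also obtained uniqueness theorems under additional assumptions, for instance that $V$ is constant on $\partial M$. Positive scalar curvature is treated in \cite{M2}, and spectral criteria for the connectedness of $\Sigma$ are given in \cite{M3}. As far as we know, the constant $2\pi$ has not been improved, and no uniform bound was known for the individual components of a disconnected $\Sigma$.

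Our main result gives the optimal bounds, with no assumption on $\Sigma$.

\begin{theorem}\label{main}
Let $(M^3,g)$ be a compact oriented static manifold with boundary with $R_g=0$ and $H_g=2$. Let $\Sigma_0$ be any connected component of $\Sigma=V^{-1}(0)$.
\begin{itemize}
\item[(i)] If $\Sigma_0\cap\partial M\ne\emptyset$, then $\Sigma_0$ is a disk and
$$|\Sigma_0|\le\pi ,$$
with equality if and only if $M$ is the Euclidean unit ball and $V$ is linear. Moreover, among the disks adjacent to any one component of $M\setminus\Sigma$, at most one has area greater than $8\pi/27$.
\item[(ii)] If $\Sigma_0\cap\partial M=\emptyset$, then $\Sigma_0$ is a sphere and
$$|\Sigma_0|\le\frac{16\pi}{27},$$
with equality if and only if $(M,g,V)$ is, up to isometry and scaling of $V$, the Schwarzschild region of Example \ref{exS}.
\end{itemize}
\end{theorem}

The following examples show that all three constants are sharp.

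\begin{example}[\cite{CN}]\label{exS}
Throughout the paper, $m=1/(3\sqrt3)$. Put $U(r)=1-2m/r$, and on $[2m,3m]\times\mathbb S^2$ consider
$$g=U^{-1}dr^2+r^2g_{\mathbb S^2},\qquad V=\sqrt U .$$
Double this region across $\{r=2m\}$, extending $V$ as an odd function. The result is a static manifold with $R_g=0$, bounded by two photon spheres with $H_g=2$. Its zero set is a sphere of area $16\pi m^2=16\pi/27$.
\end{example}

\begin{example}\label{exC}
For $0<\alpha<m$, the cubic $G(z)=1-z^2-2\alpha z^3$ has roots $x_1<x_2<0<x_3$. Let $y(s)$ be the nonconstant periodic solution of $y''=-G'(y)/2$ with $(y')^2=-G(y)$, which oscillates between $x_1$ and $x_2$. Take $s$ modulo one period, $x\in[0,x_3]$, and $\tau$ modulo $4\pi/|G'(x_3)|$. The $\tau$-circle closes smoothly at $x=x_3$, so
$$g=\frac1{(x-y)^2}\Big(ds^2+\frac{dx^2}{G(x)}+G(x)\,d\tau^2\Big),\qquad V=\frac{y'}{x-y}$$
are smooth on a solid torus with boundary $\{x=0\}$. Where $V\neq0$, the metric $g-V^2dt^2$ is the vacuum C-metric \cite{KW}. Hence \eqref{static} holds and $R_g=0$. Since $G(0)=1$ and $G'(0)=0$, the boundary is totally geodesic for the metric in parentheses, and $\nu=-(x-y)\partial_x$. It follows that $\Pi=g$ and $\partial_\nu V=V$.

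The zero set of $V$ consists of the two disks $\Sigma_i=\{y=x_i\}$, $i=1,2$, and
$$|\Sigma_i|=\frac{4\pi}{|G'(x_3)|}\,\frac{x_3}{|x_i|\,(x_3+|x_i|)} .$$
As $\alpha\to0$ we have $(x_1,x_2,x_3)\to(-\infty,-1,1)$, so $|\Sigma_1|\to0$ and $|\Sigma_2|\to\pi$. As $\alpha\to m$ the roots tend to $(-\sqrt3,-\sqrt3,\sqrt3/2)$, and both areas tend to $8\pi/27$. This last value is attained by both disks of the solid torus
$$g=U^{-1}dr^2+U\,d\tau^2+r^2d\theta^2,\qquad V=r\sin\theta,$$
where $2m\le r\le3m$ and $\tau$, $\theta$ have periods $8\pi m$, $2\pi$. (Here $g+V^2dt^2$ is the Riemannian Schwarzschild metric; compare \cite{T}.) Thus the areas of the disks in Theorem \ref{main} fill the whole interval $(0,\pi]$.

The umbilical slice $\{x=0\}$ of the C-metric is known in physics from the construction of black holes on branes \cite{EHM,EP}. We have not seen these solid tori used in the present context.
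\end{example}

Example \ref{exC} shows that disks of area close to $\pi$ occur in manifolds other than the ball. Our second result says that this cannot happen under the hypotheses of Theorem \ref{CNthm}.

\begin{theorem}\label{gap}
Let $(M^3,g)$ be a compact oriented static manifold with boundary with $R_g=0$ and $H_g=2$. Suppose that $\Sigma=V^{-1}(0)$ is connected and meets $\partial M$. Then either $M$ is the Euclidean unit ball or
$$|\Sigma|<\frac\pi3 .$$
\end{theorem}

\begin{remark}
One would like to know that the ball and Example \ref{exS} are the only examples. By Example \ref{exC}, this is false if $\Sigma$ may be disconnected. For connected $\Sigma$ we do not settle the question, which is related to those raised in \cite{CN,M3}. In particular, we know no manifold satisfying the second alternative of Theorem \ref{gap}, and we do not claim that $\pi/3$ is optimal.
\end{remark}

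\begin{remark}
The proofs build on the following earlier ideas. Item (i) of Theorem \ref{main} combines the Reilly type identity of Li and Xia \cite{LX} with test functions depending on a distance function, as in \cite{Ca}. Item (ii) is a variant of Bray's isoperimetric proof of the monotonicity of the Hawking mass \cite{Br}, carried out with $\mu$-bubbles \cite{Gr}; see \cite{Z} for a related use of them. Theorem \ref{gap} adapts the gap theorem of Gursky \cite{Gu} and Gursky--LeBrun \cite{GL}. That theorem was first applied to static manifolds by Ambrozio \cite{A}, who also showed, for positive scalar curvature, that at most one horizon fails to be locally area-minimizing. Other gap theorems for four-manifolds with umbilical boundary appear in \cite{Zh}.
\end{remark}

\section{Preliminaries}

From now on $(M^3,g,V)$ is as in Theorem \ref{main}. We use the following facts from \cite[Proposition 1]{CN}. First,
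\begin{gather}
\Hess V=V\Ric,\qquad \Delta V=0\qquad\text{on }M,\label{int}\\
\Pi=g,\qquad \partial_\nu V=V,\qquad \Ric(\nu,X)=0\qquad\text{on }\partial M,\label{bd}
\end{gather}
for $X$ tangent to $\partial M$. Zero is a regular value of $V$ and of $V|_{\partial M}$. The surface $\Sigma$ is totally geodesic and orthogonal to $\partial M$, its boundary has geodesic curvature $1$, and $|\nabla V|$ is a positive constant on each of its components. Since $\int_{\partial M}V=\int_M\Delta V=0$, the set $\Sigma$ is not empty.

Let $C$ be a surface with unit normal $N$, second fundamental form $\Pi_C$, mean curvature $H$ and Gauss curvature $K$. By \eqref{int} and the Gauss equation,
\begin{equation}\label{surf}
\Delta_CV+H\partial_NV+\Ric(N,N)V=0,\qquad 2\Ric(N,N)=H^2-|\Pi_C|^2-2K .
\end{equation}

A \textit{nodal domain} $\Omega$ is the closure of a component of $M\setminus\Sigma$. When working on $\Omega$ we choose the sign of $V$ so that $V\ge0$. The boundary of $\Omega$ consists of $S=\Omega\cap\partial M$, which is nonempty by the maximum principle, and of components $\Sigma_1,\dots,\Sigma_k$ of $\Sigma$. We write $\Gamma_j=\partial\Sigma_j$, which may be empty, and $\kappa_j=|\nabla V|$ on $\Sigma_j$. Integrating $\Delta V=0$ gives
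\begin{equation}\label{flux}
\Theta:=\int_SV=\sum_j\kappa_j|\Sigma_j| .
\end{equation}
The second variation of the area of $\Sigma_j$ is the quadratic form
$$Q_j(\varphi)=\int_{\Sigma_j}\big(|\nabla\varphi|^2+K\varphi^2\big)-\int_{\Gamma_j}\varphi^2 .$$

We will need coordinates adapted to the corners of $\Omega$. Extend $\nu$ to a smooth vector field on $M$. The field $\nabla V-V\nu$ is tangent to $\partial M$. After normalization, its flow identifies a neighborhood of $\Sigma_j$ in $\Omega$ with $\Sigma_j\times[0,\varepsilon)$, with $t=V$ as second coordinate. Since $\Sigma_j$ is totally geodesic and $|\nabla V|^2=\kappa_j^2+O(V^2)$, we have
\begin{equation}\label{collar}
g=(\kappa_j^{-2}+t^2a)\,dt^2+2t\,\omega\,dt+g_{\Sigma_j}+t^2b ,
\end{equation}
where $a,\omega,b$ are a function, a one-form and a two-tensor on $\Sigma_j$, all depending smoothly on $t$.

\begin{lemma}\label{reg}
Let $f$ be an $H^1$ harmonic function on a neighborhood of $\Sigma_j$ in $\Omega$, with $f=\varphi\in C^\infty(\Sigma_j)$ on $\Sigma_j$. Assume one of the following:
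\begin{itemize}
\item[(a)] for a constant $p$, we have $\partial_\nu f-f=p$ weakly on $S$ and $\partial_\nu\varphi-\varphi=p$ on $\Gamma_j$;
\item[(b)] $\varphi=0$, and $f=0$ on $S$.
\end{itemize}
Then $f$ is $C^2$ up to the boundary, including the corner $\Gamma_j$.
\end{lemma}

\begin{proof}
By \eqref{collar}, the double across $\Sigma_j$ has smooth boundary and a $C^{1,1}$ metric. In case (a), choose a smooth extension $\tilde\varphi$ of $\varphi$ with $\Delta\tilde\varphi=0$ along $\Sigma_j$. This is done by adding to any extension a suitable function times $V^2$. Let $w=f-\tilde\varphi$. Then $w$ vanishes on $\Sigma_j$, and $\Delta w$ and $(\partial_\nu w-w)|_S$ are smooth functions vanishing on $\Sigma_j$ and $\Gamma_j$, respectively. So the odd extension of $w$ solves a Robin problem on the double, with Lipschitz right-hand side and $C^{1,1}$ boundary data. By Schauder theory it is $C^2$. In case (b), the odd extension of $f$ solves a homogeneous Dirichlet problem, and the same conclusion holds.
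\end{proof}

For a harmonic function $f$, set
$$B=\Hess f-f\Ric,\qquad Y=V\nabla f-f\nabla V .$$
The tensor $B$ is trace free. It is also divergence free, because $\Div\Hess f=\Ric(\nabla f)$ and $\Div\Ric=0$. By \eqref{int}, the symmetric part of $\nabla Y$ is $VB$. This gives the following case of the identity in \cite{LX}:
\begin{equation}\label{reilly}
\Div\big(B(Y)\big)=V|B|^2 .
\end{equation}

\begin{proposition}\label{form}
Let $\varphi$ be a Lipschitz function on $\Sigma_1\cup\dots\cup\Sigma_k$, and let $p=-\Theta^{-1}\sum_j\kappa_j\int_{\Sigma_j}\varphi$. Then
\begin{equation}\label{formineq}
\sum_j\kappa_j\Big(Q_j(\varphi)-2p\int_{\Gamma_j}\varphi\Big)-2p^2\Theta\ \ge\ 0 .
\end{equation}
If $k=1$, then also
\begin{equation}\label{poho}
\int_\Omega V|\Ric|^2=2\kappa_1\big(\pi\chi(\Sigma_1)-|\Sigma_1|\big).
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side of \eqref{formineq} is continuous in the $H^1$ norm, so we may take $\varphi$ smooth. We may also assume that $\partial_\nu\varphi-\varphi=p$ on each $\Gamma_j$. Indeed, let $d$ be the distance to $\Gamma_j$ and let $\zeta$ be a cutoff function equal to $1$ near $0$. Adding $d\,\zeta(d/\varepsilon)$ times a smooth function changes $\partial_\nu\varphi$ in any prescribed way, leaves $\varphi|_{\Gamma_j}$ unchanged, and is small in $H^1$. A small multiple of an interior bump function then restores $\int_{\Sigma_j}\varphi$.

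Consider the problem
$$\Delta f=0\ \text{ in }\Omega,\qquad f=\varphi\ \text{ on each }\Sigma_j,\qquad\partial_\nu f-f=p\ \text{ on }S .$$
The homogeneous problem has the positive solution $V$, which is therefore a first eigenfunction and spans the kernel. By Green's formula, the Fredholm condition is $p\,\Theta+\sum\kappa_j\int_{\Sigma_j}\varphi=0$. This holds by the choice of $p$. So a solution exists, and it is in $C^2(\Omega)$ by Lemma \ref{reg}. We compute the flux of $B(Y)$ through $\partial\Omega$.

On $\Sigma_j$ the outward normal is $\xi=-\nabla V/\kappa_j$, and $Y=\kappa_j\varphi\,\xi$. By \eqref{surf}, $\tr_{\Sigma_j}\Ric=-\Ric(\xi,\xi)=K$. Thus $B(\xi,\xi)=-\tr_{\Sigma_j}B=-\Delta_{\Sigma_j}\varphi+K\varphi$, and
$$\int_{\Sigma_j}B(Y,\xi)=\kappa_j\Big(Q_j(\varphi)-p\int_{\Gamma_j}\varphi\Big).$$

On $S$ we have $Y=Y^\top+pV\nu$ with $Y^\top=V\nabla_Sf-f\nabla_SV$. By \eqref{bd}, $B(\nu,X)=X(\partial_\nu f-f)=0$ for tangent $X$. Moreover,
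$$V\tr_SB=V(\Delta_Sf+2\partial_\nu f)-f(\Delta_SV+2V)=\Div_SY^\top+2pV .$$
The outward conormal of $S$ along $\Gamma_j$ is $\xi$. Therefore
$$\int_SB(Y,\nu)=-p\int_SV\tr_SB=-p\sum_j\kappa_j\int_{\Gamma_j}\varphi-2p^2\Theta .$$
By \eqref{reilly}, the left-hand side of \eqref{formineq} equals $\int_\Omega V|B|^2\ge0$.

For $\varphi=1$ we have $p=-1$ and can take $f=1$. When $k=1$, the Gauss--Bonnet theorem then gives \eqref{poho}, which is the identity used in \cite{CN}.
\end{proof}

The first step in the next proof is well known; see \cite{HMM}.

\begin{proposition}\label{nomin}
Every closed, connected, embedded, two-sided stable minimal surface $C\subset\inte M$ is a component of $\Sigma$.
\end{proposition}

\begin{proof}
By \eqref{surf}, the stability form of $C$ takes the value $-\int_C|\Pi_C|^2V^2\le0$ on $V$. Hence $V|_C$ is either zero or a first eigenfunction of the Jacobi operator. In the first case we are done. In the second, $V$ has no zeros on $C$, so $C$ lies in the interior of a nodal domain $\Omega$.

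Cut $\Omega$ along $C$, and let $\Omega'$ be a resulting component that meets $S$. Let $f$ be harmonic on $\Omega'$, equal to $V$ on the copies of $C$ and to $0$ on the rest of $\partial\Omega'$. Then $f>0$ in the interior, and $f\in C^2(\Omega')$ by Lemma \ref{reg}.

On $\Sigma$ we have $Y=0$. On each remaining face, $w=f-cV$ vanishes for $c=0$ or $c=1$. Replacing $f$ by $w$ changes neither $B$ nor $Y$. So, if $N$ is the outward normal of the face, then $Y=V(\partial_Nw)N$ and $B(N,N)=-H\partial_Nw$. Since $H=0$ on $C$ and $H=2$ on $S$, identity \eqref{reilly} gives
$$0\le\int_{\Omega'}V|B|^2=-2\int_{S\cap\Omega'}V(\partial_\nu f)^2 .$$
This contradicts the Hopf lemma.
\end{proof}

Finally, we recall the inequality of Fiala and Hartman for parallel curves (see \cite{H} and \cite[Chapter 4]{SST}). Let $d$ be the distance to the boundary in a smooth compact Riemannian disk, and let $\rho=\max d$. For almost every $s\in(0,\rho)$, the set $\{d=s\}$ is a finite union of piecewise smooth simple closed curves. Its length $\ell(s)$ agrees almost everywhere with a function of bounded variation, and in the sense of distributions
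\begin{equation}\label{FH}
\ell'(s)\le2\pi\chi(\{d\le s\})-\int_{\{d\le s\}}K-\int_{\{d=0\}}k_g .
\end{equation}

\begin{lemma}\label{parallel}
Suppose that $\Sigma_j$ is a disk, and let $L=|\Gamma_j|$. If $\eta\in C^2[0,\rho]$ is positive and nonincreasing with $\eta'(\rho)=0$, then
$$Q_j(\eta\circ d)\le2\pi\eta(\rho)^2-2L\,\eta(0)\big(\eta(0)+\eta'(0)\big)-\int_{\Sigma_j}\big((\eta')^2+2\eta\eta''\big)\circ d .$$
\end{lemma}

\begin{proof}
The set $\{d\le s\}$ is a connected planar surface with at least two boundary curves, so its Euler characteristic is nonpositive. As $k_g=1$, inequality \eqref{FH} gives $\int_{\{d\le s\}}K\le-L-\ell'(s)$. Let $F=\eta^2$, so that $F'\le0$. Using $\int_{\Sigma_j}K=2\pi-L$ and integrating by parts, we get
\begin{align*}
\int_{\Sigma_j}K\,F\circ d&=(2\pi-L)F(\rho)-\int_0^\rho F'(s)\Big(\int_{\{d\le s\}}K\Big)ds\\
&\le2\pi F(\rho)-LF(0)-LF'(0)-\int_0^\rho F''\ell\,ds .
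\end{align*}
Now add $\int_{\Sigma_j}(\eta')^2\circ d-LF(0)$ and use the coarea formula.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Omega$ be a nodal domain adjacent to $\Sigma_0$, and label its boundary so that $\Sigma_0=\Sigma_1$. Put
$$A=|\Sigma_0|,\qquad L=|\partial\Sigma_0|,\qquad\beta=\kappa_1A/\Theta .$$
By \eqref{flux}, $0<\beta\le1$, and $\beta=1$ only if $k=1$. Apply Proposition \ref{form} to a function $\varphi$ that vanishes on the other components and has mean value $\bar\varphi$ on $\Sigma_0$. Then $p=-\beta\bar\varphi$, and we obtain
\begin{equation}\label{one}
\mathcal B(\varphi):=Q_1(\varphi)+2\beta\bar\varphi\Big(\int_{\partial\Sigma_0}\varphi-\int_{\Sigma_0}\varphi\Big)\ge0 .
\end{equation}
For $\varphi=1$ this reads
\begin{equation}\label{const}
\tfrac12\mathcal B(1)=\pi\chi(\Sigma_0)-\beta A-(1-\beta)L\ge0 .
\end{equation}
Thus $\chi(\Sigma_0)>0$. Being two-sided, $\Sigma_0$ is orientable, so it is a disk or a sphere.

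\begin{proof}[Proof of item (i)]
If $L\ge A$, then \eqref{const} gives $A\le\pi$. Suppose now that $\lambda=L/A<1$, and take $\varphi=\eta\circ d$ with
$$\eta(s)=\lambda+(1-\lambda)(1-s/\rho)^2 .$$
Since $\eta\ge\lambda$ and $\eta(0)=1$, we have $\int_{\Sigma_0}\varphi\ge L=\int_{\partial\Sigma_0}\varphi$. So $Q_1(\varphi)\ge0$ by \eqref{one}. Also $\eta'(0)=-2(1-\lambda)/\rho$ and $2\eta\eta''\ge4\lambda(1-\lambda)/\rho^2$. Lemma \ref{parallel} yields
$$0\le2\pi\lambda^2-2L+4L(1-\lambda)\Big(\frac1\rho-\frac1{\rho^2}\Big)\le2\pi\lambda^2-(1+\lambda)L .$$
Substituting $L=\lambda A$, we find $A\le2\pi\lambda/(1+\lambda)<\pi$. This proves the area bound.

Assume that $A=\pi$. By the above, $L\ge A$, and then \eqref{const} gives $\mathcal B(1)=0$. So the constant $1$ minimizes $\mathcal B$, and for every smooth $\psi$,
$$\int_{\Sigma_0}(K-\beta)\psi+\beta(L-A)\bar\psi-(1-\beta)\int_{\partial\Sigma_0}\psi=0 .$$
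Taking $\psi=1$ on $\partial\Sigma_0$ with arbitrarily small $L^1$ norm, we get $\beta=1$, that is, $k=1$. The same holds on the other side of $\Sigma_0$. Therefore $\Sigma=\Sigma_0$, and Theorem \ref{CNthm} shows that $M$ is the unit ball with a linear potential. The converse is clear.

For the last assertion, let $r(t)$ solve $r''=m/r^2$ with $r(0)=2m$ and $r'(0)=0$. Then $(r')^2=1-2m/r$. We have $1-2m/r\le r^2$, because the maximum of $(1-2m/r)/r^2$ is $1/(27m^2)=1$. On any disk $\Sigma_j$, the function $\eta(s)=r(\rho-s)$ therefore satisfies $\eta(0)+\eta'(0)\ge0$ and $(\eta')^2+2\eta\eta''=1$. By Lemma \ref{parallel}, the positive function $\varphi_j=\eta\circ d$ satisfies
$$Q_j(\varphi_j)\le8\pi m^2-|\Sigma_j|=\frac{8\pi}{27}-|\Sigma_j| .$$
Suppose that two disks $\Sigma_i$, $\Sigma_j$ in the boundary of a nodal domain have area greater than $8\pi/27$. Let $\varphi$ be $\varphi_i$ on $\Sigma_i$, $-c\varphi_j$ on $\Sigma_j$ and zero elsewhere, with $c>0$ chosen so that $p=0$. This function violates \eqref{formineq}.
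\end{proof}

We now assume that $\Sigma_0$ is a sphere. Cut $M$ along all closed components of $\Sigma$, and let $X$ be the piece lying on a chosen side of $\Sigma_0$. The boundary of $X$ consists of components of $\partial M$ and of copies of closed components of $\Sigma$. We call the latter \textit{horizons}.

A compact connected smooth domain $D\subset X$ is \textit{admissible} if its boundary is a disjoint union $\partial_-D\sqcup\partial_+D$, where $\partial_-D$ is a union of horizons that includes $\Sigma_0$, and $\partial_+D$ is a nonempty closed surface with positive outward mean curvature. For instance, $X$ is admissible.

Attach collars to $D$ along its boundary. For a measurable set $E\subset D$, let $P(E)$ be the perimeter of the union of $E$ with the collar of $\partial_-D$, not counting the far end of that collar. Thus $P(\emptyset)=|\partial_-D|$ and $P(D)=|\partial_+D|$. We use the standard existence, regularity and barrier theory for such problems (see \cite{Gr,CL,SW}), which gives the following. If $0\le c<\min_{\partial_+D}H$, then $P-c\Vol$ has minimizers. The boundary of any minimizer is a smooth, embedded, stable surface of mean curvature $c$, disjoint from $\partial_+D$. For $c>0$ it is also disjoint from $\partial_-D$. For $c=0$, each of its components is either a horizon or contained in $\inte D$.

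\begin{lemma}\label{adm}
If $D$ is admissible, then $P(E)\ge|\partial_-D|$ for all $E\subset D$, and $\partial_+D$ is connected.
\end{lemma}

\begin{proof}
By Proposition \ref{nomin}, the boundary of a minimizer of $P$ has no component in $\inte D$. So the minimizer is the empty set, which proves the first claim.

Suppose that $\partial_+D$ is disconnected, and let $C$ be one of its components. Minimize perimeter again, now including the collar of $C$ as well. Both $C$ and $\partial_+D\setminus C$ are strict barriers. Hence the minimizer contains a neighborhood of $C$ and misses a neighborhood of $\partial_+D\setminus C$. Its boundary must then have a component in $\inte D$, contradicting Proposition \ref{nomin}.
\end{proof}

\begin{proposition}\label{hawking}
Let $D$ be admissible, with $H\ge2\sigma>0$ on $\partial_+D$. Write $|\Sigma_0|=4\pi r_0^2$ and $|\partial_+D|=4\pi r_+^2$, and let $r_1=\min\{r_+,1/(\sqrt3\sigma)\}$. Then
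$$r_0\le r_1(1-\sigma^2r_1^2).$$
In particular, $\sigma^2|\Sigma_0|\le16\pi/27$.
\end{proposition}

\begin{proof}
Suppose not, and fix $b$ with $r_1(1-\sigma^2r_1^2)<b<r_0$. Note that $b>2r_1/3$, and that $r_+\ge r_0$ by Lemma \ref{adm}. For $r>b$ define
$$y(r)=\begin{cases}4(r-b)/r^3,& r\le3b/2,\\ 16/(27b^2),& r\ge3b/2.\end{cases}$$
This function is positive, nondecreasing and $C^1$, and $(r^3y)'\ge4$. We also have $y(r_+)<4\sigma^2$. If $r_1=r_+$, this follows from $r_+<3b/2$ and the choice of $b$. Otherwise it follows from $b>2/(3\sqrt3\sigma)$.

For a small $\varepsilon>0$, define a function $h$ on $(4\pi b^2,\infty)$ by $h(4\pi r^2)^2=y(r)+\varepsilon r$ and $h>0$. Then $h'>0$, $h(|\partial_+D|)<2\sigma$, and, for $a=4\pi r^2$,
\begin{equation}\label{ode}
a^2h(a)h'(a)+\tfrac34\,a\,h(a)^2=\pi\big(r^3y+\varepsilon r^4\big)'>4\pi .
\end{equation}
Let $\Phi$ be a primitive of $1/h$. It is increasing, concave and $C^2$.

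Call an admissible domain $D'\subset D$ \textit{good} if $|\partial_+D'|\le|\partial_+D|$ and $H>h(|\partial_+D'|)$ on $\partial_+D'$. The domain $D$ is good. We claim that there is $v_0>0$ such that every good $D'$ contains a good domain with either fewer horizons or volume at most $\Vol(D')-v_0$. This cannot be repeated indefinitely, so the claim gives the desired contradiction.

Let $D'$ be good. By compactness and lower semicontinuity, the functional
$$\mathcal F(E)=\Phi(P(E))-\Vol(E),\qquad E\subset D',$$
has a minimizer $E$. Put $a=P(E)$ and $c=h(a)$. Lemma \ref{adm} and the inequality $\mathcal F(E)\le\mathcal F(D')$ give $|\Sigma_0|\le a\le|\partial_+D'|$. Hence $0<c<2\sigma$ and $c<\min_{\partial_+D'}H$. By the concavity of $\Phi$, every $E'\subset D'$ satisfies
$$0\le\mathcal F(E')-\mathcal F(E)\le c^{-1}\big(P(E')-P(E)\big)-\big(\Vol(E')-\Vol(E)\big).$$
So $E$ also minimizes $P-c\Vol$. It is therefore a smooth domain containing a neighborhood of $\partial_-D'$, and the rest of its boundary lies in $\inte D'$ and has mean curvature $c$. Let $E_0$ be the component of $E$ that contains $\Sigma_0$. It is admissible.

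Suppose that $E=E_0$. By Lemma \ref{adm}, the surface $C=\partial_+E$ is connected. Move it outward with unit speed, and let $a(t)$ and $v(t)$ be the resulting area and volume. At $t=0$ we have $a'=v''=ca$. By \eqref{surf} and the Gauss--Bonnet theorem,
$$a''=\int_C\big(c^2-|\Pi_C|^2-\Ric(N,N)\big)=\int_C\Big(K+\frac{c^2-|\Pi_C|^2}2\Big)\le4\pi+\frac{c^2a}4 .$$
Since $E$ minimizes $\mathcal F$,
$$0\le\Phi''(a)(a')^2+\Phi'(a)a''-v''\le\frac1c\Big(4\pi-\frac34ac^2-a^2c\,h'(a)\Big),$$
which contradicts \eqref{ode}.

Thus $E$ has another component $E_1$. It follows that $|\partial_+E_0|<a$, so $c>h(|\partial_+E_0|)$ and $E_0$ is good. If $E_1$ contains a horizon, then $E_0$ has fewer horizons than $D'$. If it does not, comparing $E$ with $E\setminus E_1$ gives $|\partial E_1|\le2\sigma\Vol(E_1)$. Domains in $\inte X$ satisfy an isoperimetric inequality $\Vol(E_1)^{2/3}\le c_0|\partial E_1|$, with $c_0$ depending only on $X$. Therefore $\Vol(E_1)\ge v_0:=(2\sigma c_0)^{-3}$, and the claim is proved.

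The last assertion holds because the maximum of $r(1-\sigma^2r^2)$ for $r>0$ is $2/(3\sqrt3\sigma)$.
\end{proof}

\begin{proof}[Proof of item (ii)]
Proposition \ref{hawking} with $D=X$ and $\sigma=1$ gives $|\Sigma_0|\le16\pi/27$. Assume that equality holds, and let $S=\partial_+X$, which is connected by Lemma \ref{adm}. Then $r_1=1/\sqrt3$, so $|S|\ge4\pi/3$. By \eqref{surf},
\begin{equation}\label{jac}
\Delta_SV+\big(\Ric(\nu,\nu)+|\Pi|^2\big)V=\Delta_SV+(3-K)V=0 .
\end{equation}

Suppose that $V$ vanishes somewhere on $S$. Then it changes sign there, so the Jacobi operator $-\Delta_S-\Ric(\nu,\nu)-|\Pi|^2$ has a negative first eigenvalue. Pushing $S$ slightly inward along a positive first eigenfunction increases its mean curvature at every point. We obtain an admissible domain with $\sigma>1$, which contradicts Proposition \ref{hawking}.

So we may assume that $V>0$ on $S$. Then $X$ contains no disk of $\Sigma$, and $V>0$ away from the horizons. As in \cite[Proposition 2]{CN}, we divide \eqref{jac} by $V$ and integrate:
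$$3|S|+\int_S|\nabla_S\log V|^2=2\pi\chi(S)\le4\pi .$$
Since $|S|\ge4\pi/3$, the potential is constant on $S$, and $S$ is a sphere with $K=3$.

Normalize $V=1/\sqrt3$ on $S$. The induced metric, $\Pi$, $V$ and $\partial_\nu V$ now agree with those of the sphere $\{r=3m\}$ in the Schwarzschild space of mass $m$. Following \cite{CN}, attach the exterior region $\{r\ge3m\}$ to $X$ along $S$. In Gaussian coordinates $g=dt^2+g_t$, equations \eqref{int} express $\partial_t^2g_t$ and $\partial_t^2V$ in terms of $g_t$, $V$, $\partial_tg_t$, $\partial_tV$ and their tangential derivatives. By induction, all derivatives match across $S$.

We obtain a smooth, complete, asymptotically flat solution of \eqref{int} with one end and compact boundary. Its potential is positive in the interior, vanishes on the boundary and tends to $1$ at infinity. By the theorem of Bunting and Masood-ul-Alam \cite{BM}, any such solution is a Schwarzschild exterior. Hence $X$ is the region $\{2m\le r\le3m\}$. The same argument applies on the other side of $\Sigma_0$, so $(M,g,V)$ is Example \ref{exS}. The converse is contained in that example.
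\end{proof}

\section{Proof of Theorem \ref{gap}}

Assume that $\Sigma$ is a single disk and that $M$ is not the unit ball. By Theorem \ref{CNthm}, $|\Sigma|<\pi$. Fix a nodal domain $\Omega$, and scale $V$ so that $|\nabla V|=1$ on $\Sigma$.

As in \cite{A,CN}, let $N^4$ be obtained from $\Omega\times\mathbb S^1$ by collapsing the circles over $\Sigma$, and give it the metric $\hat g=g+V^2d\theta^2$. Using the coordinate $te^{i\theta}$ in \eqref{collar}, we see that $N$ is a compact manifold with smooth boundary and that $\hat g$ is $C^{1,1}$. Away from the axis $\{V=0\}$, the metric is smooth and Ricci flat, and $\partial N$ has second fundamental form $\hat g$. Each integration by parts below is performed on $\{V\ge\delta\}$. The vector fields involved are bounded, so the terms on $\{V=\delta\}$ vanish as $\delta\to0$.

The self-dual Weyl curvature $W^+$ of $\hat g$, viewed as an endomorphism of $\Lambda^+$, has the same eigenvalues as $-\Ric_g$. Put
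$$w=|W^+|^2=|\Ric_g|^2,\qquad q=\sqrt{2w/3}.$$
By \eqref{flux} and \eqref{poho},
\begin{equation}\label{vols}
|\partial N|=2\pi|\Sigma|,\qquad\int_Nq^2=\frac{8\pi}3\big(\pi-|\Sigma|\big)>0 .
\end{equation}

We first show that
\begin{equation}\label{wbd}
\partial_\nu w=-6w\quad\text{on }S .
\end{equation}
Let $X,X'$ be tangent to $S$. Apply the Ricci identity to $\Hess V=V\Ric$, and use \eqref{bd} and the expression of the three-dimensional curvature tensor in terms of $\Ric$. After division by $V$, this gives
\begin{multline*}
\Ric(X,X')+(\nabla_\nu\Ric)(X,X')-(\nabla_X\Ric)(\nu,X')\\
=-\Ric(\nu,\nu)\,g(X,X')-\Ric(X,X').
\end{multline*}
On the other hand, differentiating $\Ric(\nu,X')=0$ along $S$ gives
$$(\nabla_X\Ric)(\nu,X')=\Ric(\nu,\nu)\,g(X,X')-\Ric(X,X').$$
Hence $(\nabla_\nu\Ric)(X,X')=-3\Ric(X,X')$. Since $R_g=0$, the same holds for the $(\nu,\nu)$ component. The mixed components of $\Ric$ vanish on $S$, so \eqref{wbd} follows.

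From here on, all operators are those of $\hat g$. On a Ricci flat four-manifold one has the Weitzenb\"ock formula and the refined Kato inequality (see \cite{GL}):
$$\tfrac12\Delta|W^+|^2=|\nabla W^+|^2-18\det W^+,\qquad|\nabla W^+|^2\ge\tfrac53\big|\nabla|W^+|\big|^2 .$$
As $W^+$ is trace free, $18\det W^+\le\sqrt6\,|W^+|^3$. Thus, for every $\varepsilon>0$,
$$\Delta w\ge\frac56\,\frac{|\nabla w|^2}{w+\varepsilon}-2\sqrt6\,w^{3/2}.$$
By this and \eqref{wbd}, the function $u=(w+\varepsilon)^{1/6}$ satisfies
\begin{equation}\label{sub}
\Delta u\ge-qu\ \text{ in }N,\qquad0\le\partial_\nu u+u=\frac{\varepsilon u}{w+\varepsilon}\le\varepsilon^{1/6}\ \text{ on }\partial N .
\end{equation}

Minimize $\int_N|\nabla\phi|^2+\int_{\partial N}\phi^2$ subject to $\int_Nq\phi^2=1$. Since $q$ is Lipschitz, we obtain a number $\mu>0$ and a positive function $\phi\in C^2(N)$ with
$$\Delta\phi=-\mu q\phi\ \text{ in }N,\qquad\partial_\nu\phi=-\phi\ \text{ on }\partial N .$$
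Green's formula and \eqref{sub} give
$$(\mu-1)\int_Nqu\phi\le\int_N(\phi\Delta u-u\Delta\phi)\le\varepsilon^{1/6}\int_{\partial N}\phi .$$
Letting $\varepsilon\to0$, we conclude that $\mu\le1$.

Let $\psi=\log\phi$, so that $\Delta\psi+|\nabla\psi|^2=-\mu q$ and $\partial_\nu\psi=-1$. Let $T$ be the trace free part of $\Hess\psi-d\psi\otimes d\psi=-\phi\Hess(1/\phi)$. Expanding $|T|^2$ and using Bochner's formula, we get
\begin{align*}
\tfrac34\mu^2q^2-|T|^2&=(\Delta\psi)^2-|\Hess\psi|^2+2\Hess\psi(\nabla\psi,\nabla\psi)+|\nabla\psi|^2\Delta\psi\\
&=\Div\big((\Delta\psi+|\nabla\psi|^2)\nabla\psi-\Hess\psi(\nabla\psi)\big).
\end{align*}
The integrated form of this identity involves only two derivatives of $\psi$, so it holds for $C^2$ functions by approximation. On $\partial N$ we have $\Delta\psi-\Hess\psi(\nu,\nu)=\Delta_{\partial N}\psi-3$, and $\Hess\psi(\nu,X)=-X(\psi)$ for tangent $X$. So the normal component of the vector field above is $2-\Delta_{\partial N}\psi$. Therefore
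\begin{equation}\label{obata}
\frac34\mu^2\int_Nq^2=2|\partial N|+\int_N|T|^2 .
\end{equation}

We claim that $T\not\equiv0$. Otherwise $\Hess(1/\phi)=c\,\hat g$ on the nonempty open set $\mathcal U=\{q>0,\ V>0\}$, where $\phi$ is smooth. Taking the divergence shows that $c$ is locally constant. The Ricci identity then gives $W(\nabla\phi,\cdot,\cdot,\cdot)=0$ on $\mathcal U$. In dimension four, $W_{iabc}W_j{}^{abc}=\frac14W_{kabc}W^{kabc}\,\hat g_{ij}$, so $\nabla\phi=0$ on $\mathcal U$. This is impossible, because $\Delta\phi<0$ there.

Combining $\mu\le1$ with \eqref{vols} and \eqref{obata}, we obtain
$$2\pi\big(\pi-|\Sigma|\big)>4\pi|\Sigma| ,$$
that is, $|\Sigma|<\pi/3$. \qed

\end{document}
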